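\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\sH}{\mathsf H}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Absence of Resonance for an Undamped Elastic Deck\\ and a Spring-Mounted Body in a Navier--Stokes Wind}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an \emph{undamped} extensible bridge deck that bends and twists in a Navier--Stokes fluid filling the rest of $\R^3$. The interface moves with the deck, and the motion is driven by a time-dependent cross-wind $V$ of arbitrary size. We prove that, if $V$ has nonzero mean, the energy of the deck is eventually bounded along \emph{every} suitable weak solution, by a constant independent of the initial state. Such solutions exist globally for all data of finite energy. With no assumption on the mean, the amplitude of every weak solution is bounded on time average, and every $T$-periodic wind produces a $T$-periodic motion. The same results hold for a heavy homogeneous rigid body on linear translational and torsional springs, in a wind of any direction.
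\end{abstract}

\section{Introduction}
An elastic structure exposed to an unsteady stream may draw energy from it for a long time. Whether the resulting oscillations stay bounded is a basic question of aeroelasticity, and for suspension bridges it is a question of safety. It is most delicate when the structure has no damping of its own. The fluid is then both the only source and the only sink of energy, and one has to decide which role prevails.

For a rigid body on linear springs in an unbounded Navier--Stokes liquid, Bonheure and Galdi \cite{BG} proved that every time-periodic wind admits a time-periodic weak solution, whatever its size and frequency. Bonheure, Galdi and Patriarca \cite{BGP} added a torsional degree of freedom and estimated the amplitude of the solution they constructed. For elastic plates with a moving interface, periodic solutions have been obtained for small data \cite{MS,Mi}. Chueshov and Ryzhkova \cite{CR} found a global attractor for an undamped plate coupled to a linearized fluid in a fixed bounded domain. Equilibria of a flexible deck in a steady three-dimensional flow are studied in \cite{BBG}.

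These results leave two issues open. First, one periodic motion does not exclude resonance. For linear problems the two properties are closely tied \cite{MSW}. In a nonlinear problem, as Mazzone and Mohebbi \cite{MM} point out, periodic and unbounded solutions may coexist, so one needs an estimate valid for \emph{all} solutions. The usual absorbing-ball argument is unavailable in an exterior domain: there is no Poincar\'e inequality, and the energy stored in the wake is expected to grow without bound. Second, a deck is not rigid. It has infinitely many natural frequencies, and it deforms the region of flow.

The purpose of this paper is to treat both issues, for data of any size. We describe the deck by a fish-bone model \cite{BeGa,FW}, in which each cross-section translates and rotates in its own plane, and we retain the stretching energy of a span with fixed ends. Our main result, Theorem~\ref{th:abs}, concerns gusty winds with nonzero mean, periodic or not. It states that every suitable weak solution eventually enters, and never leaves, a fixed bounded set of a local energy space. For winds with zero mean we prove less: boundedness on time average (Theorem~\ref{th:ex}). Periodic motions exist in both cases (Theorem~\ref{th:per}). Theorem~\ref{th:rigid} gives the same conclusions for the model of \cite{BGP}, when the body is homogeneous and denser than the fluid.

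The proof has two main parts. Near the deck, we apply Hopf's lifting section by section, so that its constants do not deteriorate with the deformation. We then recover the elastic energy from the viscous dissipation by a time-localized form of Haraux's multiplier \cite{Ha}, which was brought to this subject in \cite{BG}. Away from the deck, we use a weight that travels with the wind and contracts onto the deck. It is a polynomial analogue of the backward heat kernel of \cite{CKN}. The nonlinear terms are estimated as in the weighted theory of Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}, and the harmonic part of the pressure is absorbed into the velocity, following Wolf \cite{Wo}.

The paper is organized as follows. Section~\ref{sec:form} contains the model, the results and an outline of their proof. In Section~\ref{sec:ivp} we derive the estimates near the deck and solve the initial-boundary value problem. Section~\ref{sec:diss} establishes the dissipation of the weighted energy. The proofs are completed in Section~\ref{sec:proofs}, and Section~\ref{sec:rigid} deals with the rigid body.

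\section{Formulation of the problem and main results}\label{sec:form}
Write $x=(s,y)\in\R\times\R^2$. We identify $\R^2$ with the plane orthogonal to $e_1$, set $b^\perp:=e_1\times b$, and denote by $\Q(\theta)$ the rotation of angle $\theta$ about $e_1$. The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $B_\rho$ is the ball of radius $\rho$ about the origin. Units are such that the density and viscosity of the fluid equal $1$. The Reynolds number is thus measured by the size of the wind, which is unrestricted.

Let $\omega\subset\R^2$ be a bounded, simply connected Lipschitz domain with centroid at the origin. At rest, the deck occupies $\Omega_0:=(0,\ell)\times\omega$. Its end faces $\Sigma:=\{0,\ell\}\times\omega$ are held fixed. A configuration is a pair $q=(\eta,\theta):(0,\ell)\to\R^2\times\R$, extended by zero, in the space
\[
\X:=H^2\cap H^1_0\quad\text{(hinged ends)}\qquad\text{or}\qquad \X:=H^2_0\quad\text{(clamped ends)}.
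\]
The deck and the fluid then occupy
\[
S_q:=\Psi_q(\Omega_0),\qquad F_q:=\R^3\setminus\overline{S_q},\qquad\text{where }\ \Psi_q(s,y):=(s,\eta(s)+\Q(\theta(s))y).
\]
The map $\Psi_q$ is bijective and preserves volume, and $F_q$ is a Lipschitz domain. A variation $\xi=(\zeta,\alpha)$ of $q$ generates the solenoidal field
\[
\Lambda_q\xi(x):=\zeta(s)+\alpha(s)(y-\eta(s))^\perp .
\]

The potential energy is $\Pi(q):=\frac12(\mathbb A q'',q'')+\Phi(q)$, where $\mathbb A$ is a positive diagonal matrix. We assume that $0\le\Phi\in C^1(H^1_0)$, that $\Phi'$ is Lipschitz on bounded sets, and that, for some $c,C>0$,
\begin{equation}\label{Phi}
c\|q'\|^4-C\le\Phi(q)\le C(1+\|q'\|^4),\qquad \langle\Phi'(q),q\rangle\ge c\|q'\|^4-C .
\end{equation}
Up to an additive constant, the model case is
\[
\Phi(q)=\Big(\int_0^\ell k_1|\eta'|^2+k_2|\theta'|^2\Big)^2+\int_0^\ell\big(k_3|\eta'|^2+k_4|\theta'|^2+f(q)\big),\qquad k_1,k_2>0,\quad k_3,k_4\in\R,
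\]
with $\nabla f$ locally Lipschitz and of at most linear growth. It accounts for stretching, prestress, torsional stiffness, weight, and hangers that may slacken.

The deck is denser than the fluid. We write its inertia per unit length as $M_0+M$, where $M_0={\rm diag}(|\omega|,|\omega|,\int_\omega|y|^2)$ is that of the displaced fluid and $M$ is a positive diagonal matrix. The wind is a function $V\in W^{1,\infty}(0,\infty;\R^2)$. If $V+u$ denotes the velocity of the fluid, the equations of motion are
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tu+(V+u)\cdot\nabla u=\Delta u-\nabla p,\qquad \Div u=0&&\text{in }F_{q(t)},\\
&V+u=\Lambda_q\dot q\ \text{ on }\partial F_{q(t)},\qquad u\to0\ \text{ as }|x|\to\infty,\\
&((M_0+M)\ddot q,\xi)+\langle\Pi'(q),\xi\rangle+\int_{\partial F_q}\Lambda_q\xi\cdot\mathbb T(u,p-\dot V\cdot x)\,\mathbf n=0&&\text{for }\xi\in\X .
\end{aligned}\right.
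\end{equation}
Here $\mathbb T(u,p)=2\mathbb D(u)-p\,\mathbb I$ is the Cauchy stress and $\mathbf n$ is the outer normal of $F_q$. There is no structural damping.

\subsection{Whole-space formulation}
Extend $u$ to $S_q$ by $\Lambda_q\dot q-V$, and let $\varphi$ be a compactly supported solenoidal field equal to $\Lambda_q\xi$ in $S_q$. For regular fields $\int_{\R^3}\partial_iu_j\partial_j\varphi_i=0$, while $\partial_iu_j\partial_j\varphi_i=-\nabla_yu:\nabla_y\varphi$ in $S_q$. This gives a Korn equality, similar to the one for plates in \cite{CDEG}:
\[
2\int_{F_q}\mathbb D(u):\mathbb D(\varphi)=a_q(u,\varphi):=\int_{\R^3}\nabla_yu:\nabla_y\varphi+\int_{F_q}\partial_su\cdot\partial_s\varphi .
\]
We set
\begin{gather*}
E_B:=\tfrac12(M\dot q,\dot q)+\Pi(q),\qquad E:=\tfrac12\|u\|^2+E_B,\qquad D:=a_q(u,u),\\
W(\varphi):=(u,\partial_t\varphi+(V+u)\cdot\nabla\varphi)-a_q(u,\varphi),
\end{gather*}
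where products and norms of velocity fields are taken over $\R^3$. We write $D_\phi$ when a weight $\phi$ is inserted in the integrals defining $D$. The inertia $M_0$ is carried by the extension of $u$, so that \eqref{sys} yields
\begin{equation}\label{weak}
\ddt\big[(u,\varphi)+(M\dot q,\xi)\big]+\langle\Pi'(q),\xi\rangle=W(\varphi)+(M\dot q,\dot\xi).
\end{equation}

We call $(\varphi,\xi)$ a \emph{test pair} if, on bounded time intervals,
\begin{itemize}
\item[(a)] $\varphi$ is solenoidal, has bounded support, $\varphi\in L^\infty(W^{1,\infty})$ and $\partial_t\varphi\in L^\infty(L^2)$;
\item[(b)] $\xi\in L^\infty(\X)\cap W^{1,\infty}(L^2)$, and $\varphi=\Lambda_q\xi$ near $\{(x,t):x\in\overline{S_{q(t)}}\}$.
\end{itemize}
A \emph{lifting} is a field $U$ that satisfies (a) and equals $V$ near the set in (b). For regular solutions, the choice $(\varphi,\xi)=(u+U,\dot q)$ gives
\begin{equation}\label{eneq}
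\ddt\big[E+(u,U)\big]+D=W(U).
\end{equation}

We also need a localized form of \eqref{eneq}. Let $\rho\ge1$ be Lipschitz on $[0,t_*]$, with $\overline{S_{q(t)}}\subset B_{\rho(t)}$. Fix $\chi_0\in C_0^\infty(B_2)$ equal to $1$ on $B_1$, and let $\Gamma(x)=-1/(4\pi|x|)$. For $|x|>2\rho$ put
\[
k(x,z,t):=\curl_z\Big(\chi_0(z/\rho)\int_0^1\sigma\,\nabla\Gamma(x-\sigma z)\times z\,d\sigma\Big).
\]
This field is harmonic in $x$. As a function of $z$ it is solenoidal, supported in $B_{2\rho}$, and equal to $\nabla\Gamma(x-z)$ in $B_\rho$. With $\mathcal R_i$ the Riesz transforms and products taken in $z$, define
\begin{equation}\label{hp}
h:=(u,k),\qquad p_0:=\mathcal R_i\mathcal R_j(u_iu_j)-(u,\partial_tk+(V+u)\cdot\nabla_zk+\Delta_zk).
\end{equation}
The extended velocity solves the Navier--Stokes equations in $\R^3$ with some force $\mathsf f$ supported in $\overline{S_q}$. Hence $p=\mathcal R_i\mathcal R_j(u_iu_j)+\langle \mathsf f,k\rangle$ for $|x|>2\rho$. Computing $\langle\mathsf f,k\rangle$ from the equation, we find $p=\partial_th+p_0$, that is,
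\begin{equation}\label{far}
\partial_t(u+\nabla h)+(V+u)\cdot\nabla u=\Delta u-\nabla p_0\qquad\text{for }|x|>2\rho .
\end{equation}

A weight $\phi(x,t)\ge0$ is \emph{admissible} if it equals a function $\vartheta(t)$ on $B_{3\rho(t)}$, and if $\phi,\partial_t\phi,\nabla\phi,\nabla^2\phi$ are $O((1+|x|)^{-2})$. Set
\[
g:=\phi-\vartheta,\qquad e:=u\cdot\nabla h+\tfrac12|\nabla h|^2,\qquad
\mathcal E:=\int\big(\tfrac12\phi|u|^2+ge\big)+\vartheta\big(E_B+(u,U)\big).
\]
Test \eqref{far} by $g(u+\nabla h)$ and add \eqref{eneq} multiplied by $\vartheta$. For regular solutions this gives, with equality,
\begin{equation}\label{loc}
\begin{aligned}
\ddt\mathcal E+D_\phi\le{}&\vartheta W(U)+\dot\vartheta\big(E_B+(u,U)\big)+\frac12\int(\partial_t\phi+V\cdot\nabla\phi+\Delta\phi)|u|^2\\
&+\int\big(\tfrac12|u|^2u+p_0(u+\nabla h)\big)\cdot\nabla g\\
&+\int\big[e\,\partial_tg+u\cdot((V+u)\cdot\nabla)(g\nabla h)-\nabla u:\nabla(g\nabla h)\big].
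\end{aligned}
\end{equation}

\subsection{Weak solutions and statement of the main results}
A relation $\dot f\le f_1$ on $[0,t_*)$ means that $-\int\dot\beta f-\beta(0)f(0)\le\int\beta f_1$ for every Lipschitz $\beta\ge0$ with compact support in $[0,t_*)$. The value $f(0)$ is computed from the initial data. Equalities are understood in the same way.

\emph{Finite-energy data} are $q(0)\in\X$, $\dot q(0)\in L^2$ and a solenoidal $u(0)\in L^2(\R^3)$, such that $V+u=\Lambda_q\dot q$ in $S_q$ at $t=0$.

\begin{definition}\label{def}
A pair $(u,q)$ is a \emph{weak solution} of \eqref{sys} if:
\begin{itemize}
\item[(i)] on bounded time intervals, $q\in L^\infty(\X)\cap W^{1,\infty}(L^2)$, $u\in L^\infty(L^2)$ and $D\in L^1$; moreover $\Div u=0$, $V+u=\Lambda_q\dot q$ in $S_q$, and the trace of $V+u$ on $\Sigma$ from $F_q$ vanishes;
\item[(ii)] $q$ takes its initial value, and \eqref{weak} holds on $[0,\infty)$ for every test pair;
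\item[(iii)] $\big[E+(u,U)\big]_0^t+\int_0^tD\le\int_0^tW(U)$ for every lifting $U$ and a.e.\ $t>0$.
\end{itemize}
It is \emph{suitable} if \eqref{loc} holds on $[0,t_*)$ for all $t_*,\rho,U$ as above and all admissible $\phi$.

A \emph{$T$-periodic weak solution} is a $T$-periodic pair that satisfies (i), with $u\in L^\infty(L^2+L^6)$, and \eqref{weak} on $\R$.
\end{definition}

Suitability is the local energy inequality of \cite{CKN}, written as in \cite{Wo} and required only for weights that are constant near the deck.

From now on, constants depend only on the structure, on $\|V\|_{W^{1,\infty}}$ and, where \eqref{drift} is assumed, on $c_V$. Any further dependence is shown by a subscript. We write $\ls$ for inequalities up to such constants.

\begin{theorem}\label{th:ex}
Let $V\in W^{1,\infty}(0,\infty;\R^2)$. For all finite-energy data there is a suitable weak solution. Every weak solution satisfies, for a.e.\ $t>0$,
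\begin{equation}\label{mean}
E(t)+\int_0^t\big(D+\|q\|_{H^2}\big)\le C\,(1+E(0)+t).
\end{equation}
\end{theorem}

\begin{theorem}\label{th:abs}
Suppose in addition that, for some $c_V>0$,
\begin{equation}\label{drift}
\Big|\int_t^{t'}V\Big|\ge c_V(t'-t)-c_V^{-1}\qquad\text{for all }0\le t<t'.
\end{equation}
Then there are constants $K,m>0$, independent of the initial data, such that every suitable weak solution satisfies
\begin{equation}\label{absorb}
\|q(t)\|_{H^2}^2+\|\dot q(t)\|^2+\int_{\R^3}\frac{|u(t)|^2}{1+|x|^2}+\int_t^{t+1}\!\!\int_{F_q}\frac{|\nabla u|^2}{1+|x|^2}\le K
\end{equation}
for a.e.\ $t\ge(1+E(0))^m$. In particular, $E_B\in L^\infty(0,\infty)$.
\end{theorem}

\begin{theorem}\label{th:per}
Let $V\in W^{1,\infty}(\R;\R^2)$ be $T$-periodic, with any $T>0$ and any mean. Then there is a $T$-periodic weak solution such that, with $C$ independent of $T$,
\begin{equation}\label{perb}
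\frac1T\int_0^T\big(D+\|q\|_{H^2}\big)\le C,\qquad \max_{s,t}|q(s,t)|\le C(1+T)^{3/4}.
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{drift} holds for every steady, periodic or almost periodic wind with nonzero mean. The gusts may be much stronger than the mean, and their frequencies are arbitrary. Without \eqref{drift}, estimate \eqref{mean} bounds the time-averaged amplitude and so excludes the secular growth of classical resonance. We do not know whether \eqref{absorb} holds in that case.
\end{remark}

Let us describe the proof. The power supplied by the wind is at most a small fraction of $D$ plus $C(1+\Pi)^{1/2}$ (Lemma~\ref{le:lift}). The last term reflects the fact that a deformed deck has a larger surface. On unit time intervals, $\int\Pi$ is bounded by the power $15/8$ of the dissipation near the deck (Lemma~\ref{le:obs}). Since $15/8<2$, viscosity prevails. This leads to Theorems~\ref{th:ex} and~\ref{th:per}.

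For Theorem~\ref{th:abs} we must also show that the energy accumulated in the fluid cannot return to the deck. To estimate the solution at a time $t_1$, we center a weight at the point that the wind will carry to the deck at that time. At time $t_1-\tau$ the weight has width $\sqrt\tau$, and by \eqref{drift} its center is at distance of order $\tau$ from the deck. The energy supplied at that time is therefore discounted by a factor $1/\tau$. The contraction of the weight provides damping at a rate of order $1/\tau$ (Lemma~\ref{le:diss}), and a continuity argument controls the nonlinear terms.

\section{The initial-boundary value problem}\label{sec:ivp}
\subsection{A penalized problem}
Let $\X_n$ be the span of the first $n$ eigenfunctions of the form $(q'',\xi'')$ on $\X$. We relax the adherence condition by a Brinkman penalization; see \cite{ABF}. Put
\[
w:=V+u-\Lambda_q\dot q,\qquad \langle f_1,f_2\rangle_q:=\int_{S_q}f_1\cdot f_2+\int_\Sigma f_1\cdot f_2 .
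\]
We look for a solenoidal $u$ and for $q(t)\in\X_n$ such that
\begin{equation}\label{pen}
\begin{aligned}
&\langle\partial_tu+(V+u)\cdot\nabla u,\varphi\rangle+a_q(u,\varphi)+(M\ddot q,\xi)+\langle\Pi'(q),\xi\rangle\\
&\qquad+\frac1n\int_{S_q}\partial_su\cdot\partial_s\varphi+\frac1n(u+|u|^2u,\varphi)+n^2\langle w,\varphi-\Lambda_q\xi\rangle_q=0
\end{aligned}
\end{equation}
for all solenoidal $\varphi\in H^1(\R^3)$ and all $\xi\in\X_n$. The corresponding dissipation is
\[
D_n:=D+\tfrac1n\big(\|\partial_su\|^2_{L^2(S_q)}+\|u\|^2+\|u\|_{L^4}^4\big)+n^2\langle w,w\rangle_q .
\]

\begin{lemma}\label{le:pen}
For solenoidal $u(0)\in L^2$ and $q(0),\dot q(0)\in\X_n$, problem \eqref{pen} has a global solution with $u\in C(L^2)\cap L^2(H^1)\cap L^4(L^4)$ and $q\in H^2(\X_n)$ on bounded intervals. If $V$ is $T$-periodic, it has a $T$-periodic solution in this class. For every lifting $U$, these solutions satisfy
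\begin{equation}\label{enpen}
\ddt\big[E+(u,U)\big]+D_n=W(U)-\tfrac1n(u+|u|^2u,U).
\end{equation}
\end{lemma}

\begin{proof}
Use the Galerkin method for $u$, with smooth compactly supported solenoidal fields whose span is dense in the solenoidal part of $H^1$. The resulting ODE has locally Lipschitz coefficients. The choices $(\varphi,\xi)=(u,\dot q)$ and $(0,q)$, together with $\|u\|^2+\|\dot q\|^2\le C_n(1+D_n)$ and \eqref{Phi}, give
\[
\dot E+D_n=n^2\langle w,V\rangle_q\le\tfrac12D_n+C_n,\qquad \ddt(M\dot q,q)+c\,\Pi(q)\le C_n(1+D_n).
\]
Hence, for small $\eps_n>0$, the function $\mathcal L:=1+E+\eps_n(M\dot q,q)$ is comparable to $1+E$ and obeys $\dot{\mathcal L}+c_n\mathcal L\le C_n$, uniformly in the Galerkin dimension.

If $V$ is periodic, the iterates of the Poincar\'e map therefore eventually send each bounded set into one fixed ball. A continuous self-map of a finite-dimensional space with this property has a fixed point \cite{Br}. The corresponding periodic solution satisfies $\mathcal L\le C_n/c_n$.

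In both cases the usual compactness argument gives a subsequence along which $u$ converges strongly in $L^2(L^2_{\rm loc})$ and weakly in $L^2(H^1)\cap L^4(L^4)$, while $q$ converges in $C^1(\X_n)$. The limit solves \eqref{pen}. Since $\partial_tu\in L^2(H^{-1})+L^{4/3}(L^{4/3})$, we have $u\in C(L^2)$ and may choose $(\varphi,\xi)=(u+U,\dot q)$. This proves \eqref{enpen}.
\end{proof}

\subsection{Estimates near the deck}
In this subsection $(u,q)$ is either a solution of \eqref{pen} or a weak solution of \eqref{sys}. In the second case we put $n=\infty$ and $D_n=D$. Constants are independent of $n$.

Let $\rho_0:=2+\sup_\omega|y|$, and introduce the tubes
\[
\T:=\{-1<s<\ell+1,\ |y-\eta(s)|<\rho_0\},\qquad \T_0:=\T\cap\{0<s<\ell\}.
\]
We measure the deformation by
\[
N:=N_0(1+\|q'\|^2)^{1/2},\qquad P:=N^4+\|q''\|^2,
\]
where the constant $N_0\ge1$ is so large that $\T\subset B_N$. By \eqref{Phi}, $P$ is comparable to $1+\Pi(q)$. The dissipation near the deck is measured by
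\[
D_*:=\int_{B_{4N}}\big(|\nabla_yu|^2+1_{F_q}|\partial_su|^2\big)+\|u\|^2_{L^6(B_{4N}\setminus B_N)}+(D_n-D).
\]
The Sobolev inequality outside a ball is scale invariant, so $D_*\ls D_n$.

\begin{lemma}\label{le:trace}
For a.e.\ $t$,
\begin{gather}
\|u\|^2_{L^2(\T)}+\|\dot q\|^2\ls N^{1/6}(1+D_*),\label{tr1}\\
\|\dot\theta\|^2+\|w\|_{L^2(\T_0)}^2+\|\nabla_yw\|^2_{L^2(\T_0)}+\|u\|^2_{L^6(\T\setminus\T_0)}\ls D_*.\label{tr2}
\end{gather}
Moreover, for every Lipschitz field $\varphi$ supported in $\T$,
\begin{equation}\label{ibp}
|(u,w\cdot\nabla\varphi)|\ls\big\||w||\varphi|\big\|\,D_*^{1/2}+n^{-1/2}\|\varphi\|_\infty D_* .
\end{equation}
\end{lemma}

\begin{proof}
Fix $s\in(-1,\ell+1)$. The planar embedding $H^1\subset L^{24}$, rescaled to the disc $|y|<2N$, gives
\[
\int_{|y-\eta(s)|<\rho_0}|u|^2dy\ls N^{1/6}\Big(\int_{|y|<2N}|\nabla_yu|^2dy+N^{-2}\int_{N<|y|<2N}|u|^2dy\Big).
\]
Integration in $s$ and H\"older's inequality yield the bound on $u$ in \eqref{tr1}. The bound on $\dot q$ follows from $\|\dot q\|\ls\|V+u-w\|_{L^2(S_q)}$.

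On each section of $S_q$, the field $u-w$ minus its mean equals $\dot\theta(y-\eta)^\perp$. Poincar\'e's inequality thus gives $\|\dot\theta\|\ls\|\nabla_yu\|_{L^2(S_q)}+\|w\|_{L^2(S_q)}$. This bounds $\dot\theta$ and $\nabla_yw$. Poincar\'e's inequality on the sections of $\T_0$ then bounds $w$. The last term of \eqref{tr2} is controlled by the scale-invariant Sobolev--Poincar\'e inequality on $B_{4N}\cap\{s<0\}$ and $B_{4N}\cap\{s>\ell\}$, which lie in $F_q$.

Finally, $w$ is solenoidal. If $n=\infty$, it vanishes in $S_q$. Testing $\Div w=0$ by an $H^1$ extension of $u\cdot\varphi|_{F_q}$ then gives $(u,w\cdot\nabla\varphi)=-\int_{F_q}(w\cdot\nabla u)\cdot\varphi$. If $n<\infty$, the integral over $S_q$ is also present, and $\|w\|_{L^2(S_q)}\|\nabla u\|_{L^2(S_q)}\le n^{-1/2}D_*$.
\end{proof}

\begin{lemma}\label{le:lift}
For every $\eps>0$ there is a lifting $U$, supported in $\T$ and with $|U|\le C_\eps$, such that for $n\ge n_\eps$
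\[
|W(U)|\le\eps D_*+C_\eps N^2 .
\]
\end{lemma}

\begin{proof}
Let $\eps$ be small and put $\delta(z):={\rm dist}(z,\omega)$. Take Hopf's cut-off $\chi\in C_0^\infty(\R^2)$: it satisfies $0\le\chi\le1$, $\chi=1$ near $\overline\omega$, $\chi=0$ for $\delta\ge\eps$, and $|\nabla\chi|\le\eps/\delta$; see \cite[\S III.6]{Ga}. For $b\in\R^2$ with $|b|\ls1$ define
\[
U_b(z):=\big(\nabla(\chi\,b\cdot z^\perp)\big)^\perp,\qquad Z_b:=(U_b)^\perp-U_{b^\perp}.
\]
Near $\overline\omega$ we have $U_b=b$ and $Z_b=0$. Outside $\omega$ we have $|U_b|+|Z_b|\ls\eps/\delta$. Integrating by parts and using $\int_\omega z=0$, we also get
\begin{equation}\label{canc}
\int Z_b=0,\qquad\int Z_b\cdot z^\perp=2\int\chi\,b\cdot z=O(\eps).
\end{equation}
Let $\varsigma\in C_0^\infty(-1,\ell+1)$ satisfy $0\le\varsigma\le1$ and $\varsigma=1$ near $[0,\ell]$. Then
\[
U:=\varsigma(s)\,\Q(\theta)U_b(z),\qquad z:=\Q(\theta)^\top(y-\eta),\qquad b:=\Q(\theta)^\top V,
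\]
is a lifting. We shrink the support of $\varsigma$ until $\|U\|_{L^3(\T\setminus\T_0)}\le\eps$.

On each section, subtract from $w$ an extension of its restriction to the deck, using an extension operator bounded on both $L^2$ and $H^1$. Hardy's inequality applies to the difference, with a constant depending only on $\omega$. By \eqref{tr2},
\begin{equation}\label{hardy}
\big\|(|U_b(z)|+|Z_b(z)|)\,w\big\|_{L^2(\T_0)}\le(C\eps+C_\eps/n)\,D_*^{1/2}.
\end{equation}

Now split $W$ as
\begin{equation}\label{split}
W(\varphi)=(u,\partial_t\varphi+\Lambda_q\dot q\cdot\nabla\varphi)+(u,w\cdot\nabla\varphi)-a_q(u,\varphi)
\end{equation}
and take $\varphi=U$. By \eqref{tr2}, \eqref{ibp} and \eqref{hardy}, the second term is $\ls\eps(1+D_*)$ for large $n$. The third is at most $C_\eps ND_*^{1/2}$. For the first, observe that $z$ is transported by $\Lambda_q\dot q$, so that
\[
\partial_tU+\Lambda_q\dot q\cdot\nabla U=\varsigma\,\Q(\theta)\big(U_{\Q^\top\dot V}+\dot\theta Z_b\big)(z).
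\]
The term containing $\dot V$ contributes at most $C_\eps N(1+D_*)^{1/2}$, by \eqref{tr1}. In the other one we insert $u=w+(\dot\eta-V)+\dot\theta\,\Q(\theta)z^\perp$. By \eqref{canc}, \eqref{hardy} and \eqref{tr2}, its contribution is $\ls\eps D_*$. We conclude by Young's inequality, after renaming $\eps$.
\end{proof}

To recover the potential energy we use a solenoidal extension of $\Lambda_q\xi$. Let $\chi_1\in C_0^\infty(\{|y|<\rho_0\})$ equal $1$ for $|y|\le\rho_0-1$. For $\xi=(\zeta,\alpha)$ set
\[
\sH_q\xi:=\Big(\nabla_y\big[\chi_1(y-\eta)\big(\zeta\cdot(y-\eta)^\perp+\tfrac12\alpha|y-\eta|^2\big)\big]\Big)^\perp .
\]
If $\xi$ has the regularity in (b), then $(\sH_q\xi,\xi)$ is a test pair.

\begin{lemma}\label{le:obs}
Let $t_0\ge1$ and $d:=\int_{t_0-1}^{t_0+2}(1+D_*)$. Then
\begin{equation}\label{obs}
\max_{[t_0,t_0+1]}N\ls d^{3/4},\qquad\int_{t_0}^{t_0+1}P\ls d^{15/8}.
\end{equation}
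Consequently, if $\mu(t)>0$ satisfies $|\dot\mu|\ls\mu$, then for all $\eps,t>0$
\begin{equation}\label{obsw}
\int_0^t\mu P^{1/2}\le\int_0^t\mu\,(\eps D_*+C_\eps)+\int_{I_t}\mu P^{1/2},\qquad I_t:=(0,t)\setminus(1,t-2).
\end{equation}
\end{lemma}

\begin{proof}
The field $\varphi:=\sH_qq$ vanishes outside $\T_0$ and satisfies
\[
|\varphi|\ls N,\qquad\|\nabla\varphi\|\ls N^2,\qquad|\partial_t\varphi|+|\Lambda_q\dot q\cdot\nabla\varphi|\ls N|\dot q| .
\]
Use $(\varphi,q)$ in \eqref{weak} or in \eqref{pen}. In the second case the penalty term vanishes, and the terms with the factor $1/n$ are $\ls N^2D_*^{1/2}+N(1+D_*)$. Put $\mathsf m:=(u,\varphi)+(M\dot q,q)$. From \eqref{Phi}, \eqref{split} and Lemma~\ref{le:trace}, after applying Young's inequality to $N^2D_*^{1/2}$, we obtain
\[
\dot{\mathsf m}+cP\le CN^{7/6}(1+D_*),\qquad|\mathsf m|\ls N^{7/6}(1+D_*).
\]
Let $\beta\in C_0^\infty(t_0-1,t_0+2)$ satisfy $0\le\beta\le1$ and $\beta=1$ on $[t_0,t_0+1]$. Set $X:=\max\beta^2N\ge1$ and $\mathcal P:=\int\beta^4P$. Testing the differential inequality by $\beta^4$ gives
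\[
\mathcal P\ls\int\beta^3N^{7/6}(1+D_*)\le X^{7/6}d .
\]
On the other hand, $\ddt\|q'\|^2=-2(\dot q,q'')$. Hence, by \eqref{tr1},
\[
X^2\ls\int\big(\beta^3N^2+\beta^4\|\dot q\|\,\|q''\|\big)\ls\big(\mathcal P\,X^{1/6}d\big)^{1/2}.
\]
Together these give $X^4\ls X^{4/3}d^2$. Thus $X\ls d^{3/4}$ and $\mathcal P\ls d^{15/8}$, which is \eqref{obs}.

It follows that $\int_{t_0}^{t_0+1}P^{1/2}\le Cd^{15/16}\le\eps d+C_\eps$. Multiply by $\mu(t_0)$ and sum over the integers $t_0\in[1,t-2]$ to get \eqref{obsw}.
\end{proof}

\subsection{Passage to the limit and proof of Theorem \ref{th:ex}}
\begin{lemma}\label{le:comp}
Let $(u_n,q_n)$ solve \eqref{pen} on $I=[0,t_*]$. Assume that $\sup_I(E_B+\|u_n\|_{L^2+L^6})$ and $\int_ID_n$ are bounded. Then, along a subsequence,
\begin{equation}\label{strong}
u_n\to u\ \text{ in }L^2(I;L^2_{\rm loc}),\qquad\dot q_n\to\dot q\ \text{ in }L^2(I;L^2),\qquad q_n\to q\ \text{ in }L^2(I;H^2).
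\end{equation}
The limit satisfies {\rm(i)} of Definition~\ref{def}, with $u\in L^\infty(L^2+L^6)$. It satisfies \eqref{weak} in $(0,t_*)$, and in $[0,t_*)$ if the initial data converge.
\end{lemma}

\begin{proof}
We may assume that $q_n\to q$ in $C(I;C^1[0,\ell])$, and that $u_n$, $\dot q_n$, $\nabla_yu_n$ and $1_{F_{q_n}}\partial_su_n$ converge weakly. The last limit is $1_{F_q}\partial_su$, and the penalty enforces the constraints in (i).

\emph{Strong convergence of the velocities.} Consider the functions of time
\begin{equation}\label{mom}
(u_n,\varphi),\qquad(u_n,\sH_{q_n}\xi)+(M\dot q_n,\xi),
\end{equation}
with fixed solenoidal $\varphi\in C_0^\infty(\R^3)$ and fixed $\xi\in\bigcup_j\X_j$. By \eqref{pen}, for large $n$ the second is bounded in $W^{1,1}(I)$. The first is bounded in $W^{1,1}$ on every closed interval during which ${\rm supp}\,\varphi\subset F_q$. We apply Helly's theorem and a diagonal argument to countable dense families. Along a subsequence, \eqref{mom} then converges at every $t$, for all such $\xi$ and all such $\varphi$ supported in $F_{q(t)}$.

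Fix $t$ and a subsequence on which $D_n(t)$ is bounded. Then $u_n\circ\Psi_{q_n}$ is bounded in $H^1(B_R\setminus\overline{\Omega_0})$ for every large $R$. It is therefore precompact in $L^2$ there, and so is its trace on $(0,\ell)\times\partial\omega$. The trace of $w_n\circ\Psi_{q_n}$ on this surface tends to zero in $L^2$, because $w_n\to0$ in $L^2(S_{q_n})$ while $\nabla_yw_n$ stays bounded. Hence $\dot q_n(t)$ is precompact in $L^2$, and then $u_n(t)$ is precompact in $L^2_{\rm loc}(\R^3)$.

Let $(v,\xi)$ be the difference of two limit points obtained in this way. Then $v\in L^2+L^6$ is solenoidal and equals $\Lambda_q\xi$ in $S_q$. By \eqref{mom} and density, $v$ is orthogonal to the solenoidal fields in $C_0^\infty(F_q)$, and
\[
(v,\sH_q\xi)+(M\xi,\xi)=0 .
\]
Near infinity $v$ is the gradient of a harmonic function, so $v=O(|x|^{-2})$ and $v\in L^2$. The field $v-\sH_q\xi$ is solenoidal in $\R^3$ and vanishes in $S_q$. As $F_q$ is an exterior Lipschitz domain, this field is an $L^2$ limit of solenoidal fields in $C_0^\infty(F_q)$; see \cite[\S III.2]{Ga}. It is thus orthogonal to $v$. We conclude that $\|v\|^2+(M\xi,\xi)=0$, so the limit point is unique.

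Consequently, for all $K$, $R$ and $t$,
\[
\big(\|u_n-u_j\|_{L^2(B_R)}+\|\dot q_n-\dot q_j\|\big)1_{\{D_n+D_j\le K\}}\to0\qquad\text{as }n,j\to\infty .
\]
The norms are uniformly bounded, and the set $\{D_n+D_j>K\}$ has measure $O(1/K)$. This proves the first two convergences in \eqref{strong}.

\emph{The weak formulation.} A test pair is the sum of a pair $(\varphi,0)$, with $\varphi$ vanishing near the deck, and a pair $(\sH_q\xi,\xi)$. The first can be used in \eqref{pen} as it is. For the second, project $\xi$ on $\X_j$ and use $(\sH_{q_n}\xi,\xi)$. In both cases the penalty term vanishes for large $n$, and the terms with the factor $1/n$ tend to zero. Letting $n\to\infty$ and then $j\to\infty$, we get \eqref{weak}.

Finally, let $0\le\beta\in C_0^\infty(0,t_*)$. Use $\beta(\sH_{q_n}q_n,q_n)$ in \eqref{pen} and $\beta(\sH_qq,q)$ in \eqref{weak}. All terms other than $\int\beta(\mathbb Aq_n'',q_n'')$ are already known to converge to their counterparts, so this one does too. The last convergence in \eqref{strong} follows.
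\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}]
\emph{The estimate.} Let $E^*(t):=\esssup_{(0,t)}(1+E)$. We use (iii) with the lifting of Lemma~\ref{le:lift}, and then \eqref{obsw} with $\mu=1$. Since $N^2\le P^{1/2}$ and $|I_t|\le3$, we get
\[
E^*(t)+\int_0^tD\ls1+E(0)+\int_0^tP^{1/2},\qquad \int_0^tP^{1/2}\le\eps\int_0^tD+C_\eps t+CE^*(t)^{1/2}.
\]
This proves \eqref{mean}.

\emph{Existence.} Solve \eqref{pen} with datum $u(0)$ and with the projections of $q(0),\dot q(0)$ on $\X_n$. The last term of \eqref{enpen} is at most $\frac14D_n+C$. The preceding argument therefore bounds $E$ and $\int D_n$ on bounded intervals, uniformly in large $n$. Lemma~\ref{le:comp} and a diagonal argument provide a limit satisfying (i) and (ii). On a bounded interval, a lifting for $q$ is also a lifting for $q_n$ when $n$ is large. Hence (iii) follows from \eqref{enpen} by lower semicontinuity.

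\emph{Suitability.} Fix $t_*,\rho,\phi,U$. For large $n$ the derivation of \eqref{far} applies to $u_n$. It gives \eqref{far} with the additional term $-\frac1n(u_n+|u_n|^2u_n+\nabla\pi_n)$ on the right, where
\[
\pi_n:=(u_n+|u_n|^2u_n,k)-\Delta^{-1}\Div(|u_n|^2u_n).
\]
Since $u_n\in L^2(H^1)\cap L^4(L^4)$, we may test by $g(u_n+\nabla h_n)$. Adding \eqref{enpen} multiplied by $\vartheta$, we obtain \eqref{loc} for $(u_n,q_n)$, with further nonnegative terms on the left and with the error
\[
-\frac1n\big(u_n+|u_n|^2u_n,\vartheta U+g\nabla h_n\big)+\frac1n\int\pi_n(u_n+\nabla h_n)\cdot\nabla g
\]
on the right. Now $\frac1n|u_n|^3=O(n^{-1/4})$ in $L^{4/3}(L^{4/3})$. Hence $\frac1n\pi_n\to0$ in $L^{4/3}(L^{12/5})$ on $\{|x|>3\rho\}$. Since $(u_n+\nabla h_n)\cdot\nabla g$ is bounded in $L^\infty(L^{12/7})$, the error tends to zero in $L^1(0,t_*)$.

On $\{|x|>\rho\}$, the sequence $u_n$ is bounded in space-time $L^{10/3}$. It therefore converges locally in $L^3$, and $\mathcal R_i\mathcal R_j(1_{\{|x|>\rho\}}u_{n,i}u_{n,j})$ converges weakly in $L^{5/3}$. The rest of $p_0$, as well as $h$, depends continuously on $u\in L^2(B_{2\rho})$. These facts, \eqref{strong} and the decay of $\phi$ and $\nabla h$ allow us to pass to the limit in $\mathcal E$ and in the right-hand side of \eqref{loc}. The term $D_\phi$ is lower semicontinuous.
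\end{proof}

\section{Local dissipation of the total energy}\label{sec:diss}
Assume \eqref{drift}, and let $(u,q)$ be a suitable weak solution. Fix $t_1>0$ and a large number $L$. All constants below are independent of $t_1$, $L$ and the solution. For $0\le t\le t_1$ put $\tau:=t_1-t$ and
\[
R:=(L^2+8\tau)^{1/2},\qquad x_0:=-\int_t^{t_1}V,\qquad r_x:=(R^2+|x-x_0|^2)^{1/2}.
\]
Let $r$ be the value of $r_x$ at $x=0$, and define
\[
\psi:=R^2/r_x^2,\qquad\vartheta:=R^2/r^2,\qquad\rho:=r^{3/10}.
\]
By \eqref{drift},
\begin{equation}\label{geo}
L+\tau\ls r\ls L+\tau\le R^2,\qquad L\le R\le r,\qquad|\dot r|+|\dot\rho|\ls1,\qquad|\dot\vartheta|\ls\vartheta/r .
\end{equation}
In particular $\rho/R\ls L^{-2/5}$. Since $|r_x-r|\le|x|$, the functions $\psi$ and $\vartheta$ are comparable on $B_{12\rho}$. With $\sigma:=1-\psi$, a direct computation gives
\begin{equation}\label{super}
\partial_t\psi+V\cdot\nabla\psi+\Delta\psi=-(8\sigma^2-6\sigma+6)\frac{\psi}{R^2}\le-\frac{4\psi}{R^2}.
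\end{equation}
We introduce the weighted quantities
\[
A:=\int\psi|u|^2,\qquad G:=D_\psi+\frac A{R^2},\qquad Y:=\frac A2+\vartheta(1+E_B).
\]

\begin{lemma}\label{le:diss}
Let $L$ be large enough, and suppose that $N\le\rho$ on $[0,t_*]\subset[0,t_1]$. Then $\vartheta D_*\ls G$ there. Moreover, there is a function $\mathcal Y$ with $Y\ls\mathcal Y\ls Y$ such that
\begin{equation}\label{diss}
\ddt\mathcal Y+c_1\Big(G+\frac{\mathcal Y}{R^2}\Big)\le C\Big(\vartheta P^{1/2}+\frac{Y^3}{R^4}\Big)\qquad\text{on }[0,t_*),
\end{equation}
for some constant $c_1>0$.
\end{lemma}

\begin{proof}
\emph{Weighted norms.} We have $|\nabla\psi^{1/2}|\le\psi^{1/2}/R$. The Sobolev inequality outside $B_N$ thus gives $\|\psi^{1/2}u\|^2_{L^6(\R^3\setminus B_N)}\ls G$, whence $\vartheta D_*\ls G$.

Set $\lambda^2:=\vartheta\|u\|^2_{L^2(B_{4\rho})}$. Apply Poincar\'e's inequality in $y$ on $\{|s|<4\rho,\ |y|<8\rho\}$, and the $L^6$ bound on the part of this set where $|y|>4\rho$. We find
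\begin{equation}\label{lam}
\lambda^2\ls\min\{A,\rho^2G\}.
\end{equation}
For $|x|\ge3\rho$ we have $|\nabla_x^j\nabla_z^lk|\ls|x|^{-2-j}\rho^{-l}$ and $|\partial_tk|\ls|x|^{-2}\rho^{-1}$. Let $p_*:=\mathcal R_i\mathcal R_j(1_{\{|x|>\rho\}}u_iu_j)$. In the same region, \eqref{hp} then yields
\begin{equation}\label{hest}
|\nabla^jh|\ls\frac{\lambda\rho^{3/2}}{\vartheta^{1/2}|x|^{2+j}},\qquad|p_0-p_*|\ls\frac1{|x|^2}\Big(\frac{\lambda\rho^{1/2}}{\vartheta^{1/2}}+\frac{\lambda^2}{\rho\vartheta}\Big).
\end{equation}
Also $(\psi/\vartheta)^{1/2}=r/r_x\le1+|x|/R\ls|x|/\rho$ there, so $\psi^{1/2}|\nabla h|\ls\lambda\rho^{1/2}|x|^{-2}$. By \eqref{lam}, the function
\[
f:=\psi^{1/2}\big(|u|1_{\{|x|>\rho\}}+|\nabla h|1_{\{|x|>3\rho\}}\big)
\]
satisfies
\begin{equation}\label{f}
\|f\|^2\ls A,\qquad\|f\|_{L^6}^2\ls G,\qquad\|f^2\|_{L^{6/5}}\ls A^{3/4}G^{1/4}.
\end{equation}

\emph{The linear terms.} Let $\chi_2\in C_0^\infty(B_4)$ satisfy $0\le\chi_2\le1$ and $\chi_2=1$ on $B_3$. We use \eqref{loc} with the admissible weight
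\[
\phi:=\psi+\chi_2(x/\rho)(\vartheta-\psi).
\]
The difference $\phi-\psi$ is supported in $B_{4\rho}$ and is $O(\vartheta\rho/r)$. Its time derivative, gradient and Laplacian are $O(\vartheta/r)$. Thus $D_\phi\ge\frac34D_\psi$ for large $L$, and by \eqref{super}
\begin{equation}\label{lin}
\frac12\int(\partial_t\phi+V\cdot\nabla\phi+\Delta\phi)|u|^2\le-\frac{2A}{R^2}+C\frac{\lambda^2}r .
\end{equation}

\emph{The flux terms.} The function $g=\phi-\vartheta$ vanishes in $B_{3\rho}$. From $|r_x-r|\le|x|$ and \eqref{geo} we deduce
\begin{equation}\label{gest}
\begin{gathered}
\frac{|g|}{|x|}\le(\psi\vartheta)^{1/2}\Big(\frac1r+\frac1{r_x}\Big),\qquad|\nabla g|\ls(\psi\vartheta)^{1/2}\frac r{r_x^2}=\frac{\psi^{3/2}}R,\\
\frac{|g|}{|x|}+|\partial_tg|\ls(\psi\vartheta)^{1/2}\Big(\frac r{r_x^2}+\frac{r_x}{r^2}\Big).
\end{gathered}
\end{equation}
The weight $\psi^{6/5}$ is a translate and dilate of $(1+|x|^2)^{-6/5}$, which belongs to the Muckenhoupt class $A_{6/5}$. The Riesz transforms are therefore bounded on $L^{6/5}(\psi^{6/5}dx)$, uniformly in $R$ and $x_0$; see \cite[Ch.~V]{St}. Hence $\|\psi p_*\|_{L^{6/5}}\ls\|f^2\|_{L^{6/5}}$, and by \eqref{f}
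\begin{equation}\label{cub}
\int\big(|u|^3+|p_*||u+\nabla h|\big)|\nabla g|\ls\frac1R\|f^2\|_{L^{6/5}}\|f\|_{L^6}\ls\frac{(AG)^{3/4}}R .
\end{equation}

For the remaining terms put $\kappa:=(|x|^{-2}+r_x^{-2})1_{\{|x|>3\rho\}}$. The inequalities $r\le|x|+r_x$ and $r_x\le r+|x|$ imply, for $|x|>3\rho$,
\[
\frac r{r_x^2|x|^2}\ls\frac\kappa r,\qquad\frac{r_x}{r^2|x|^3}\ls\frac\kappa{r\rho}.
\]
Combining these with \eqref{hest} and \eqref{gest}, we get
\begin{equation}\label{point}
\begin{aligned}
|\nabla(g\nabla h)|+|\partial_tg||\nabla h|&\ls\frac{\lambda\rho^{1/2}}r\,\psi^{1/2}\kappa,\\
|p_0-p_*||\nabla g|&\ls\Big(\frac{\lambda\rho^{1/2}}r+\frac{\lambda^2}{\rho R}\Big)\psi^{1/2}\kappa .
\end{aligned}
\end{equation}
For any $x'\in\R^3$ and $a>0$, splitting the integral at $|x-x'|=a$ gives $\int f|x-x'|^{-2}\ls a^{1/2}\|f\|_{L^6}+a^{-1/2}\|f\|$. Optimizing in $a$ proves the first of the bounds
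\[
\int f\kappa\ls(AG)^{1/4},\qquad\|\kappa\|\ls\rho^{-1/2},\qquad\|r_x\kappa/r\|_{L^6}\ls\rho^{-3/2},
\]
and the other two follow by direct integration. Together with \eqref{point}, \eqref{lam} and \eqref{f}, they give
\begin{align*}
\int\big(|e\,\partial_tg|+|V||u||\nabla(g\nabla h)|\big)&\ls\frac{\lambda\rho^{1/2}}r(AG)^{1/4},\\
\int|p_0-p_*||u+\nabla h||\nabla g|&\ls\frac{\lambda\rho^{1/2}}r(AG)^{1/4}+\frac{(AG)^{3/4}}R,\\
\int|u|^2|\nabla(g\nabla h)|&\ls\frac{\lambda\rho^{1/2}}R\int f^2\,\frac{r_x\kappa}r\ls\frac{(AG)^{3/4}}R,\\
\int|\nabla u||\nabla(g\nabla h)|&\ls\frac\lambda r\,G^{1/2}\ls\frac\rho r\,G .
\end{align*}
Inserting these bounds, \eqref{lin} and \eqref{cub} in \eqref{loc}, we obtain for large $L$
\begin{equation}\label{mid}
\ddt\mathcal E+\frac G2\le\vartheta W(U)+\dot\vartheta\big(E_B+(u,U)\big)+C\Big[\frac{\lambda^2}r+\frac{\lambda\rho^{1/2}}r(AG)^{1/4}\Big]+C\frac{(AG)^{3/4}}R .
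\end{equation}
Since $A\le R^2G$, the square bracket is $\ls(\rho^2+\rho^{3/2}R^{1/2})G/r\ls r^{-1/20}G$. The last term is at most $\frac18G+CY^3/R^4$.

\emph{The terms on the deck.} Choose $U$ as in Lemma~\ref{le:lift}, with $\eps$ so small that $\vartheta W(U)\le\frac18G+C\vartheta P^{1/2}$. We have $\vartheta|(u,U)|\le\frac18A+C\vartheta$. Moreover, \eqref{hest} and \eqref{gest} give
\[
\int|ge|\ls\frac{\lambda\rho^{3/2}}R\int_{|x|>3\rho}\frac f{|x|^2}\ls\frac\rho R\,A .
\]
Hence $\mathcal Y:=\mathcal E+C_1\vartheta$ is comparable to $Y$, for a suitable constant $C_1$ and large $L$.

By \eqref{geo}, $|\dot\vartheta|+\vartheta/R^2\ls\vartheta/r$. To derive \eqref{diss} from \eqref{mid}, it therefore remains to estimate
\begin{equation}\label{last}
\frac\vartheta r\big(1+E_B+|(u,U)|\big)\ls\frac{\vartheta P}r+\frac{\rho^{1/6}}r\,G,
\end{equation}
where we used \eqref{tr1}. The second term is absorbed for large $L$. For the first, recall that $\vartheta P\ls Y$, that is, $P^{1/2}/r\ls Y^{1/2}/R$. If $Y\le R^2$, this gives $\vartheta P/r\ls\vartheta P^{1/2}$. If $Y>R^2$, then $\vartheta P/r\ls Y/R\le Y^3/R^4$.
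\end{proof}

\section{Proof of Theorems \ref{th:abs} and \ref{th:per}}\label{sec:proofs}
\subsection{Step 1: Ultimate boundedness and proof of Theorem \ref{th:abs}}\label{sec:abs}
Set $\gamma:=\min\{c_1/4,1/5\}$ and $m:=2/\gamma$. Let $t_1\ge(1+E(0))^m$, so that
\[
Y(0)\le1+E(0)\le R(0)^\gamma .
\]
In particular $N(0)^4\ls r(0)^{1/5}$, and hence $N(0)<\rho(0)$ for large $L$. The functions $N$ and $J(t):=\int_0^tY^2R^{-4}$ are continuous. There is thus a largest $t_*\in(0,t_1]$ such that
\begin{equation}\label{boot}
N\le\rho\quad\text{and}\quad J\le1\qquad\text{on }[0,t_*].
\end{equation}

We have $\ddt R^{-\gamma}=4\gamma R^{-\gamma-2}$. Multiply \eqref{diss} by $R^{-\gamma}\exp(-CJ)$, with $C$ large, and integrate. With $\mu:=R^{-\gamma}\vartheta$, we obtain for $t\le t_*$
\[
\Theta(t):=\esssup_{(0,t)}R^{-\gamma}Y+\int_0^tR^{-\gamma}G\ls1+\int_0^t\mu P^{1/2}.
\]
Since $|\dot\mu|\ls\mu$, we may apply \eqref{obsw}. There we use $\mu D_*\ls R^{-\gamma}G$ and, on $I_t$, the inequality $\mu P^{1/2}\le\eps R^{-\gamma}Y+C_\eps\mu$. As $\Theta(t)$ is finite, the terms with $\eps$ can be absorbed. Thus $\Theta(t)\ls1+\int_0^t\mu$.

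By \eqref{geo}, $\mu\ls R^{-\gamma}L^2(L+\tau)^{-2}+(L+\tau)^{-1-\gamma/2}$. Since $R$ decreases in $t$, it follows that
\begin{equation}\label{Ybound}
\Theta\ls1+R^{-\gamma}\frac{L^2}r,\qquad\text{and so}\qquad Y\ls R^\gamma+\frac{L^2}r\quad\text{a.e.\ in }(0,t_*).
\end{equation}
This improves both conditions in \eqref{boot}. Indeed, using \eqref{geo} again,
\begin{equation}\label{close}
J\ls\int_0^\infty\big(R^{2\gamma-4}+(L+\tau)^{-2}\big)d\tau\ls\frac1L,\qquad P\ls\frac Y\vartheta\ls r^2R^{\gamma-2}+r\ls r^{11/10}.
\end{equation}
Hence $N\ls r^{11/40}\le L^{-1/40}\rho$. We now fix $L$, independently of $t_1$ and of the solution, so large that $J\le\frac12$ and $N\le\frac12\rho$ on $[0,t_*]$. Then $t_*=t_1$.

On $(t_1-1,t_1)$ the quantities $R$ and $r$ are bounded by constants, and $\psi\ge c(1+|x|^2)^{-1}$. Therefore \eqref{Ybound} bounds the first three terms of \eqref{absorb} a.e.\ in this interval, as well as the weighted Dirichlet integral over it. Since $t_1\ge(1+E(0))^m$ is arbitrary, \eqref{absorb} follows. At earlier times $E_B$ is bounded by \eqref{mean}. \qed

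\subsection{Step 2: Periodic motions and proof of Theorem \ref{th:per}}
Let $(u,q)=(u_n,q_n)$ be the periodic solution of Lemma~\ref{le:pen}, with $n$ large. Integrating \eqref{enpen} over a period, with the lifting of Lemma~\ref{le:lift}, gives $\int_0^TD_n\ls\int_0^TP^{1/2}$. Next take $\mu=1$ in \eqref{obsw}, divide by $t$ and let $t\to\infty$. This gives $\int_0^TP^{1/2}\le\eps\int_0^TD_n+C_\eps T$. In view of \eqref{obs}, we conclude that
\begin{equation}\label{pern}
\frac1T\int_0^T\big(D_n+P^{1/2}\big)\ls1,\qquad\rho:=\max N\ls(1+T)^{3/4}.
\end{equation}

To apply Lemma~\ref{le:comp} we still need bounds that are pointwise in time. The energy $E$ need not be bounded in $n$, so we subtract a fixed field from $u$. Pick $t_0$ such that $D_n(t_0)+P(t_0)^{1/2}\ls1$. As in \eqref{lam}, $\|u(t_0)\|_{L^2(B_{4\rho})}\le C_T$. Let $\tilde u$ be a mollification of $u(t_0)$ at unit scale, and put
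\[
u_*:=\tilde u-\curl\Big(\chi_0(x/\rho)\int_0^1\sigma\,\tilde u(\sigma x)\times x\,d\sigma\Big).
\]
This field is solenoidal, vanishes in $B_\rho$, and satisfies
\[
\|u(t_0)-u_*\|+\|\nabla u_*\|+\|u_*\|_{L^6}+\|u_*\|_{W^{1,\infty}}+\tfrac1n\big(\|u_*\|^2+\|u_*\|^4_{L^4}\big)\le C_T .
\]
Subtract from \eqref{enpen} equation \eqref{pen} tested by $(u_*,0)$. Since $(u_*,U)=0$, the result is
\[
\ddt\Big[\tfrac12\|u-u_*\|^2+E_B+(u-u_*,U)\Big]+D_n=W(U)-W(u_*)-\tfrac1n(u+|u|^2u,U-u_*).
\]
Here $W(u_*)=(u-u_*,(V+u)\cdot\nabla u_*)-a_q(u,u_*)$. The right-hand side is therefore at most $D_n+C_T(1+\|u-u_*\|^2)$. Gronwall's lemma on $[t_0,t_0+T]$ gives $\|u-u_*\|^2+E_B\le C_T$ at all times.

Lemma~\ref{le:comp} now applies on $[0,2T]$ and produces a $T$-periodic weak solution. The estimates \eqref{perb} follow from \eqref{pern}. \qed

\section{The case of a rigid body}\label{sec:rigid}
We finally turn to the model of \cite{BGP}. Let $\Omega_0\subset\R^3$ be any bounded Lipschitz domain with connected complement and centroid at the origin. It is occupied by a homogeneous rigid body denser than the fluid. Now $q=(\eta,\theta)\in\X:=\R^3\times\R$, and
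\[
\Psi_q(x):=\eta+\Q(\theta)x,\qquad\Lambda_q\xi:=\zeta+\alpha(x-\eta)^\perp,\qquad\Pi(q):=\tfrac12\eta\cdot\mathbb A\eta+\tfrac12k_0\theta^2,
\]
with $\mathbb A$ symmetric positive definite and $k_0>0$. The springs are \emph{linear}, and $V$ takes values in $\R^3$.

As before, $M$ is the inertia in excess of that of the displaced fluid. Definition~\ref{def} applies with $\Sigma=\emptyset$ and $a_q(u,\varphi):=(\nabla u,\nabla\varphi)$. Suitability is formulated with the origin at $\eta(t)$. Accordingly, $V-\dot\eta$ replaces $V$ in the transport terms of $W$, \eqref{hp} and \eqref{loc}.

\begin{theorem}\label{th:rigid}
Theorems \ref{th:ex}, \ref{th:abs} and \ref{th:per} hold for the spring-mounted rigid body and $V\in W^{1,\infty}$ with values in $\R^3$. The norms of $q$ and $\dot q$ are Euclidean, and $(1+T)^{3/4}$ is replaced by $1+T$ in \eqref{perb}.
\end{theorem}

\begin{proof}
We give the changes to the preceding proofs. Take the constant radius $\rho:=2+\sup_{\Omega_0}|x|$, and set
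\[
\T=\T_0:=\eta+B_\rho,\qquad N:=1+|q|,\qquad P:=N^2,
\]
\[
D_*:=\|\nabla u\|^2_{L^2(\T)}+\|u\|_{L^6(\T)}^2+(D_n-D).
\]
In \eqref{pen} we take $\X_n=\X$ and omit the term with $\partial_s$.

\emph{Estimates near the body.} By H\"older's and Poincar\'e's inequalities,
\[
\|u\|^2_{L^2(\T)}+|\dot q|^2\ls1+D_*,\qquad|\dot\theta|^2+\|w\|^2_{H^1(\T)}\ls D_* .
\]
In Lemma~\ref{le:lift}, take Hopf's cut-off $\chi$ around $\Omega_0$, together with $\varsigma=1$, $z=\Q(\theta)^\top(x-\eta)$ and $U_b:=\frac12\curl(\chi\,b\times z)$. Then $\int Z_b=0$ and
\[
\int Z_b\cdot z^\perp=-e_1\cdot\int\chi\,b^\perp\times z=O(\eps).
\]
Since now $\|\nabla U\|\le C_\eps$, the same proof gives
\begin{equation}\label{rW}
|W(U)|\le\eps D_*+C_\eps .
\end{equation}
Let $\chi_1\in C_0^\infty(B_\rho)$ equal $1$ on $B_{\rho-1}$, and put
\[
\sH_q\xi:=\tfrac12\curl\big[\chi_1(x-\eta)\big(\zeta\times(x-\eta)-\alpha|x-\eta|^2e_1\big)\big].
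\]
Test the equation by $\beta(t)(\sH_q\xi,\xi)$, with $\xi$ a constant unit vector and $\beta,d$ as in Lemma~\ref{le:obs}. Every term other than $\beta\,\Pi'(q)\cdot\xi$ is $\ls1+D_*$. As $\Pi'$ is linear and invertible, $|\int\beta q|\ls d$. Since also $\int_{t_0-1}^{t_0+2}|\dot q|\ls d$, we obtain
\begin{equation}\label{robs}
\max_{[t_0,t_0+1]}N\ls d,\qquad\int_0^t\mu N\le C\int_0^t\mu(1+D_*)+\int_{I_t}\mu N .
\end{equation}

By \eqref{rW}, the dissipation is bounded directly by the energy inequality, and \eqref{robs} then bounds $N$. Lemmas~\ref{le:pen} and~\ref{le:comp} remain valid; in the latter, precompactness at a fixed time is immediate from Rellich's theorem. The proofs of Theorems~\ref{th:ex} and~\ref{th:per} are otherwise unchanged.

\emph{Ultimate boundedness.} In the frame centered at $\eta$, take $x_0:=-\int_t^{t_1}V-\eta$. Then \eqref{super} holds with $V-\dot\eta$ in place of $V$. Replace the condition $N\le\rho$ in Lemma~\ref{le:diss} and in \eqref{boot} by
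\begin{equation}\label{rboot}
N\le(L+\tau)^{3/5}.
\end{equation}
For large $L$ this holds strictly at $t=0$, and it keeps $r$ comparable to $L+\tau$. The bounds $\vartheta D_*\ls G$ and \eqref{lam} follow from the Sobolev inequality in $\R^3$.

The estimates of the transport velocity and of the time derivatives of the weights now acquire the factor $\nu:=1+|\dot\eta|$, which satisfies
\[
\nu/r\ls Y^{1/2}/R,\qquad\nu\ls(1+D_*)^{1/2}.
\]
Only the square bracket in \eqref{mid} and the left-hand side of \eqref{last} are affected. Because $\rho$ is constant, $\lambda^2\ls\min\{A,G\}$, and so
\[
\frac\nu r\big(\lambda^2+\lambda(AG)^{1/4}\big)\ls\frac{(YG)^{3/4}}R .
\]
This is handled like the last term of \eqref{mid}. Next, $|\dot q|\ls1+\|u\|_{L^2(S_q)}$ gives $\vartheta(1+E_B+|(u,U)|)\ls\vartheta N^2+\lambda^2$. By \eqref{rboot},
\[
\frac\nu r\,\vartheta N^2\ls r^{-1/10}\vartheta N^{1/2}(1+D_*)^{1/2}\ls L^{-1/10}(\vartheta N+G).
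\]
In view of \eqref{rW}, inequality \eqref{diss} therefore holds with $\vartheta(1+L^{-1/10}N)$ in place of $\vartheta P^{1/2}$.

We now argue as in Section~\ref{sec:abs}, using \eqref{robs} instead of \eqref{obsw}. The small factor needed for absorption is $L^{-1/10}$. This gives \eqref{Ybound} and \eqref{close}. In particular $N\ls r^{11/20}$, which improves \eqref{rboot} for large $L$. Hence $t_*=t_1$, and \eqref{absorb} follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABF} P. Angot, C.-H. Bruneau, P. Fabrie, A penalization method to take into account obstacles in incompressible viscous flows, \emph{Numer. Math.} 81 (1999).
\bibitem{BeGa} E. Berchio, F. Gazzola, A qualitative explanation of the origin of torsional instability in suspension bridges, \emph{Nonlinear Anal.} 121 (2015).
\bibitem{BBG} V. Bianca, E. Bocchi, F. Gazzola, Equilibrium configurations of a 3D fluid-beam interaction problem, arXiv:2507.10523.
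\bibitem{BG} D. Bonheure, G.P. Galdi, Global weak solutions to a time-periodic body-liquid interaction problem, arXiv:2309.06602.
\bibitem{BGP} D. Bonheure, G.P. Galdi, C. Patriarca, Forced oscillations of a spring-mounted body by a viscous liquid: rotational case, arXiv:2504.07716.
\bibitem{Br} F.E. Browder, On a generalization of the Schauder fixed point theorem, \emph{Duke Math. J.} 26 (1959).
\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982).
\bibitem{CDEG} A. Chambolle, B. Desjardins, M.J. Esteban, C. Grandmont, Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate, \emph{J. Math. Fluid Mech.} 7 (2005).
\bibitem{CR} I. Chueshov, I. Ryzhkova, A global attractor for a fluid--plate interaction model, arXiv:1109.4324.
\bibitem{FW} A. Falocchi, J.T. Webster, Analysis of a nonlinear fish-bone model for suspension bridges with rigid hangers in the presence of flow effects, \emph{Discrete Contin. Dyn. Syst.} (2025).
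\bibitem{FL} P.G. Fern\'andez-Dalgo, P.G. Lemari\'e-Rieusset, Weak solutions for Navier--Stokes equations with initial data in weighted $L^2$ spaces, \emph{Arch. Ration. Mech. Anal.} 237 (2020).
\bibitem{Ga} G.P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.
\bibitem{Ha} A. Haraux, \emph{Nonlinear Evolution Equations: Global Behavior of Solutions}, Lecture Notes in Math. 841, Springer, 1981.
\bibitem{MM} G. Mazzone, M. Mohebbi, On periodic motions of a harmonic oscillator interacting with incompressible fluids, arXiv:2312.08690.
\bibitem{Mi} C. M\^indril\u a, Time-periodic solutions for viscous fluids interacting with nonlinear Koiter plates, arXiv:2605.19051.
\bibitem{MS} C. M\^indril\u a, S. Schwarzacher, Time-periodic weak solutions for an incompressible Newtonian fluid interacting with an elastic plate, \emph{SIAM J. Math. Anal.} 54 (2022).
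\bibitem{MSW} B. Muha, S. Schwarzacher, J.T. Webster, Range failure, resolvent growth, and resonance in partially dissipative systems, arXiv:2609.17712.
\bibitem{St} E.M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Wo} J. Wolf, On the local pressure of the Navier--Stokes equations and related systems, \emph{Adv. Differential Equations} 22 (2017).
\end{thebibliography}
\end{document}
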